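\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{de}{Definition}[section]
\newtheorem{thm}[de]{Theorem}
\newtheorem{prop}[de]{Proposition}
\newtheorem{lem}[de]{Lemma}
\newtheorem{rem}[de]{Remark}
\newcommand\eps{\varepsilon}
\newcommand\R{\mathbb R}
\newcommand\X{\mathcal X}
\newcommand\D{\mathcal D}
\newcommand\M{\mathcal M}
\newcommand\LL{\mathcal L}
\newcommand\hr{\hat\rho}
\DeclareMathOperator{\dive}{div}

\title{Uniqueness for cross-diffusion systems with a common congestion effect and different drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Laborde constructed weak solutions to systems of Fokker--Planck equations with different drifts and a common congestion pressure, and left their uniqueness open. For \emph{hard} congestion, given by the constraint $\rho_1+\dots+\rho_N\le1$, we prove that the densities and the pressure are unique. This holds in every dimension, for all admissible initial data and for arbitrary bounded measurable drifts, and the densities depend on the data in a H\"older continuous way. For \emph{soft} congestion of porous medium type, we prove uniqueness for every exponent $m\ge1$ if the data are bounded, and for $m<5/3$ if they are attained in $L^m$. As an application, the soft model converges to the hard one as $m\to\infty$, also when the drifts differ.
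\end{abstract}

\textbf{MS Classification:} 35K40, 35A02, 35B35, 35R35.

\section{Introduction}

In macroscopic models of crowds, congestion is described by a pressure. This pressure is either an increasing function of the density or the Lagrange multiplier of an upper bound on it. The second point of view was developed in \cite{MRCS}, and Brownian diffusion was added in \cite{MS}. For one diffusing population with a bounded drift, Di Marino and M\'esz\'aros \cite{DMM} proved that the solution is unique.

When $N$ populations with different goals share the same space, one is led to the system
\begin{equation}\label{sys}
\partial_t\rho_i-\Delta\rho_i-\dive\big(\rho_i(\nabla p+b_i)\big)=0,\qquad \rho_i(0)=\rho_{i,0},\qquad i=1,\dots,N,
\end{equation}
with no-flux conditions on the boundary of $\Omega\subset\R^n$. The pressure is tied to the total density $\rho=\sum_i\rho_i$ either by the soft law
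\begin{equation}\label{soft}
p=\tfrac m{m-1}\rho^{m-1}\quad(m>1),\qquad p=\log\rho\quad(m=1),
\end{equation}
or by the hard law
\begin{equation}\label{hard}
p\ge0,\qquad\rho\le1,\qquad p(1-\rho)=0.
\end{equation}
For $N=2$ and $b_i=\nabla V_i$ with $V_i\in W^{1,\infty}(\Omega)$, Laborde \cite{L} proved by the Jordan--Kinderlehrer--Otto (JKO) scheme that both problems have at least one weak solution. The energy is not geodesically convex, and uniqueness is stated there as an open question.

The closest uniqueness results that we know of need a drift common to all species. In that case $\rho$ solves a closed scalar equation, and the $\rho_i$ can be treated afterwards. This is the setting of \cite[Section 5]{L}, where the limit $m\to\infty$ is also justified, and of Chen and J\"ungel \cite{CJ}. For general cross-diffusion systems one has weak--strong uniqueness, see \cite{GHJ}. If the terms $\Delta\rho_i$ are removed, one obtains the system of Kim and M\'esz\'aros \cite{KM}. For its soft version, existence has recently been proved \cite{Sk,MM}, but uniqueness fails \cite{CJSY,EP}.

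In this paper we prove uniqueness for \eqref{sys} with unrelated drifts. Our main result concerns the hard law. There the difference of two pressures is not controlled by the difference of the densities, and no regularity of the free boundary is available. We remove the difference of the pressures by a change of unknown. Given two solutions, we solve $-\Delta\psi=\rho-\rho'$ and estimate
\[
z_i=\rho_i-\rho_i'+\dive(\rho_i'\nabla\psi).
\]
To first order, this compares $\rho_i$ with the image of $\rho_i'$ under a displacement which sends $\rho'$ to $\rho$, much as Alinhac's good unknown \cite{Al} does in free boundary problems. We bound $z_i$ by duality. This requires maximal $L^2$ regularity for the operator $-\partial_t-\Delta+\nabla p\cdot\nabla$, whose drift is critical for the parabolic scaling. The main analytic step is to show that the congestion dynamics makes this drift a small perturbation.

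For the soft law our answer is not complete: unbounded data with $5/3\le m<\infty$ are not covered.

Section \ref{s2} contains the statements, and Section \ref{s3} the dual problem used for both laws. Soft congestion is treated in Section \ref{s4} and hard congestion in Section \ref{s5}. These two sections are independent of each other. Section \ref{s6} is devoted to the limit $m\to\infty$.

\section{Preliminaries and main results}\label{s2}

As in \cite{L}, $\Omega\subset\R^n$ is a smooth bounded convex domain. We fix an arbitrary $T>0$, on which constants may depend, and set $Q=(0,T)\times\Omega$.

\subsection{Notation and heat semigroup}

The norms of $L^2(\Omega)$ and $L^2(Q)$ are $\|\cdot\|$ and $\|\cdot\|_Q$, and $H^{-1}$ is the dual of $H^1=H^1(\Omega)$. For $\lambda\ge1$ we put $\|v\|_{1,\lambda}^2=\|\nabla v\|^2+\lambda\|v\|^2$, with dual norm $\|\cdot\|_{-1,\lambda}$. The orthogonal projection $\Pi$ of $L^2(\Omega;\R^n)$ onto gradients is bounded on $L^q$ for $1<q<\infty$. We often use the fact that the gradient of a Sobolev function vanishes a.e.\ on each of its level sets.

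All equations carry no-flux conditions. The Neumann operator $-\Delta$ has domain $D(\Delta)$ and eigenpairs $(\lambda_k,e_k)$. The kernel $K_s$ of $P_s=e^{s\Delta}$ satisfies, for $0<s\le2$ (see \cite{LY,WY}),
\begin{equation}\label{gauss}
K_s(x,y)\ge C^{-1}s^{-n/2}e^{-C|x-y|^2/s},\qquad K_s(x,y)+\sqrt s\,|\nabla_xK_s(x,y)|\le Cs^{-n/2}e^{-|x-y|^2/(Cs)}.
\end{equation}
By convexity, $|\nabla P_s\xi|\le P_s|\nabla\xi|$, and $\|\nabla^2\xi\|\le\|\Delta\xi\|$ for $\xi\in D(\Delta)$.

\subsection{Assumptions and main results}

The drifts $b_i:(0,\infty)\times\Omega\to\R^n$ are measurable, with $|b_i|\le\Lambda$ for some $\Lambda\ge1$. The data $\rho_{i,0}$ are nonnegative and integrable, and $\rho_0=\sum_i\rho_{i,0}$.

\begin{de}[Weak solution]\label{def}
A weak solution consists of nonnegative functions $\rho_i$ on $(0,\infty)\times\Omega$, and of a function $p$ in the hard case, with the following properties for every $T$.
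\begin{itemize}
\item Soft law: $\rho_i\in L^1(0,T;W^{1,1})$, $\rho\in L^m(Q)$ and $\rho\nabla p\in L^1(Q)$, where $\nabla p:=m\rho^{m-2}\nabla\rho$ on $\{\rho>0\}$ and $\nabla p:=0$ elsewhere.
\item Hard law: $\rho_i,p\in L^2(0,T;H^1)$ and \eqref{hard} holds a.e.
\end{itemize}
In both cases, for all $\phi\in C_c^\infty([0,\infty)\times\R^n)$,
\[
\int_0^\infty\!\!\int_\Omega\big[\rho_i\partial_t\phi-(\nabla\rho_i+\rho_i\nabla p+\rho_ib_i)\cdot\nabla\phi\big]=-\int_\Omega\rho_{i,0}\,\phi(0).
\]
\end{de}

We use narrowly continuous representatives in time. Every weak solution in the sense of \cite[Definition 2.1]{L} satisfies Definition \ref{def}.

\begin{thm}[Soft congestion]\label{thsoft}
Let $1\le m<\infty$.
\begin{enumerate}
\item[(i)] If $\rho_0\in L^\infty(\Omega)$, then \eqref{sys}, \eqref{soft} has at most one weak solution.
\item[(ii)] If $m<5/3$ and $\rho_0\in L^m(\Omega)$, then it has at most one weak solution such that $\rho_i(t)\to\rho_{i,0}$ in $L^m(\Omega)$ as $t\to0$, for all $i$.
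\end{enumerate}
\end{thm}

\begin{thm}[Hard congestion]\label{thhard}
Let $\rho_0\le1$ and $\int_\Omega\rho_0<|\Omega|$. Then \eqref{sys}, \eqref{hard} has at most one weak solution $(\rho_1,\dots,\rho_N,p)$. Moreover, let $(\rho_i',p')$ be a weak solution with drifts $|b_i'|\le\Lambda$ and data $\rho'_{i,0}$ of the same total mass. Then for every $\beta\in(0,1/2)$,
\begin{equation}\label{stab}
\sum_i\|\rho_i-\rho_i'\|_{L^1(Q)}\le C\,\mathfrak d^\beta,\qquad \mathfrak d:=\sum_i\big(\|\rho_{i,0}-\rho_{i,0}'\|_{H^{-1}}+\|b_i-b_i'\|_Q\big),
\end{equation}
where $C$ depends only on $\Omega,N,\Lambda,T,\beta$ and $\int_\Omega\rho_0$.
\end{thm}

\begin{rem}
Let $N=2$, $b_i=\nabla V_i$ with $V_i\in W^{1,\infty}(\Omega)$, and let the data be probability densities. Theorems 2.2 and 2.3 of \cite{L} give a weak solution as a subsequential limit of the JKO scheme: for data of finite energy in the soft case, and for $\rho_0\le1$, $|\Omega|>2$ in the hard case. Thus, with no additional hypothesis, the hard problem has exactly one weak solution, and the whole scheme converges to it. The same holds in the soft case for bounded data.

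For $m<5/3$ the whole scheme converges for all data of finite energy. Indeed, the energy of a JKO limit never exceeds its initial value. By lower semicontinuity and strict convexity, the data are then attained strongly, as required in (ii).
\end{rem}

We end this section with the classical $H^{-1}$ estimate. Put $F_i=\rho_ib_i$ and $F=\sum_iF_i$, so that $|F|\le\Lambda\rho$. Put $u=\rho+\rho^m$ in the soft case and $u=\rho+p$ in the hard case. Summing \eqref{sys} gives
\begin{equation}\label{total}
\partial_t\rho=\dive(\nabla\rho+\rho\nabla p+F)=\dive(\nabla u+F).
\end{equation}
Consider two solutions of the same total mass, with $u,u'\in L^2(0,T;H^1)$. Differences are denoted by a hat: $\hr_i=\rho_i-\rho_i'$, $\hat F=F-F'$, and so on. Let $\psi(t)$ be the zero-mean solution of $-\Delta\psi=\hr$. Since $\hat u\hr\ge\hr^2$, we have
\begin{equation}\label{psi}
\partial_t\nabla\psi=-\nabla\hat u-\Pi\hat F,\qquad \frac12\frac d{dt}\|\nabla\psi\|^2+\|\hr\|^2\le\int_\Omega|\hat F||\nabla\psi|.
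\end{equation}

\section{The dual problem}\label{s3}

Let $\X=H^1_0(0,T;L^2)\cap L^2(0,T;D(\Delta))$, with norm $\|\Phi\|_\X=\|\partial_t\Phi\|_Q+\|\Delta\Phi\|_Q$. This norm controls $\|\nabla^2\Phi\|_Q$, $\sup_t\|\nabla\Phi(t)\|$ and, by Hardy's inequality, $\|\Phi/t\|_Q$. An integration by parts gives
\begin{equation}\label{interp}
\|t^{-1/2}\nabla\Phi\|_Q^2\le\|\Phi/t\|_Q\|\Phi\|_\X,\qquad\|\nabla\Phi\|_Q^2\le\|\Phi\|_Q\|\Phi\|_\X.
\end{equation}
The set $\D$ of finite sums $\sum a_k(t)e_k(x)$ with $a_k\in C_c^\infty(0,T)$ is dense in $\X$. Inequalities on $\X$ will be proved on $\D$. Note that $|E\otimes\nabla\Phi|=|E||\nabla\Phi|$.

\begin{lem}\label{lemb}
Let $y\in L^2(0,T;H^1)$ be a bounded nonnegative solution of $\partial_ty=\dive(a\nabla y+yE)$, where $a\ge1$ is bounded and $E\in L^2(Q)$. Let $0<\alpha\le1/4$. Then $y^\alpha\in L^2(0,T;H^1)$ and
\[
\|\nabla y\otimes\nabla\Phi\|_Q+\|\nabla y^\alpha\otimes\nabla\Phi\|_Q\le C\big(\|\Phi\|_\X+\|E\otimes\nabla\Phi\|_Q\big),\qquad\Phi\in\D,
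\]
where $C$ depends only on $\alpha$ and on the upper bounds of $y$ and $a$.
\end{lem}

\begin{proof}
Put $g=(y+\delta)^\alpha$ with $0<\delta\le1$. The test function $(y+\delta)^{2\alpha-1}$ bounds $\|\nabla g\|_Q$ uniformly in $\delta$. Now test with $(y+\delta)^{2\alpha-1}|\nabla\Phi|^2$. The time derivative contributes
\[
-\frac1{2\alpha}\iint g^2\partial_t|\nabla\Phi|^2=\frac1\alpha\iint\dive(g^2\nabla\Phi)\,\partial_t\Phi,
\]
and the leading term is $(1-2\alpha)\alpha^{-2}\iint a|\nabla g|^2|\nabla\Phi|^2$. For $Y=\|\nabla g\otimes\nabla\Phi\|_Q$, the Cauchy--Schwarz inequality gives
$Y^2\le C(Y+\|\Phi\|_\X)(\|\Phi\|_\X+\|E\otimes\nabla\Phi\|_Q)$.
Let $\delta\to0$ and use $|\nabla y|\le C|\nabla y^\alpha|$.
\end{proof}

Consider a weak solution with $\rho\in L^\infty(Q)\cap L^2(0,T;H^1)$ and $\nabla p\in L^2(Q)$. The following two properties will be verified in Sections \ref{s4} and \ref{s5}.
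\begin{enumerate}
\item[(H1)] For each $\eps>0$ there is $C_\eps$ such that $\|\nabla p\otimes\nabla\Phi\|_Q\le\eps\|\Phi\|_\X+C_\eps\|\Phi/t\|_Q$ on $\X$.
\item[(H2)] For each $\eps>0$ there are $c>0$ and a locally Lipschitz $\chi:(0,T]\times\overline\Omega\to[0,1]$ such that $\chi=1$ a.e.\ on $\{\rho<c\}$, $|\nabla\chi|^2+|\partial_t\chi|\le1/(ct)$, and $\|\chi\nabla p\otimes\nabla\Phi\|_Q\le\eps\|\Phi\|_\X$ on $\X$.
\end{enumerate}
For $\kappa>1/2$ and $\gamma\ge\Lambda^2$ we define
\[
\LL=-\partial_t-\Delta+\nabla p\cdot\nabla,\qquad L=\LL+\kappa/t+\gamma,\qquad\varpi(t)=t^{-\kappa}e^{-\gamma t}.
\]
With the cutoff $\vartheta_s(t)=\min\{1,(t/s-1)_+\}$ we then have
\begin{equation}\label{conj}
\LL(\vartheta_s\varpi\Phi)=\vartheta_s\varpi L\Phi-\vartheta_s'\varpi\Phi.
\end{equation}
Property (H1) alone makes $L$ invertible for large $\kappa$. Rough initial data will require $\kappa<1$, and this is the purpose of (H2).

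\begin{prop}\label{dual}
Assume (H1) and (H2), and let $\kappa>1/2$. Then $L:\X\to L^2(Q)$ is an isomorphism, and
\begin{equation}\label{maxreg}
\|\Phi\|_\X+\gamma\|\Phi\|_Q\le C\|L\Phi\|_Q.
\end{equation}
Here $C$ depends only on $\kappa$, $\|\rho\|_\infty$ and the constants in (H1), (H2). It does not depend on $\gamma$.
\end{prop}

\begin{proof}
Let $L_0=L-\nabla p\cdot\nabla$. Multiplying by $\Phi/t$ gives $(\kappa-\frac12)\|\Phi/t\|_Q\le\|L_0\Phi\|_Q$. Moreover $\|(-\partial_t-\Delta+\gamma)\Phi\|_Q^2=\|\partial_t\Phi\|_Q^2+\|(\gamma-\Delta)\Phi\|_Q^2$. Hence, with an absolute constant $C$,
\begin{equation}\label{L0}
\|\Phi\|_\X+\gamma\|\Phi\|_Q+\kappa\|\Phi/t\|_Q\le\frac{C\kappa}{\kappa-1/2}\|L_0\Phi\|_Q.
\end{equation}
For $a\in C_c^\infty(0,T)$, the function $e_k\,t^\kappa\int_t^Ts^{-\kappa}e^{-(\gamma+\lambda_k)(s-t)}a(s)\,ds$ belongs to $\X$ and is mapped by $L_0$ to $ae_k$. So $L_0$ is an isomorphism. By (H1) and \eqref{L0}, so is $L$ when $\kappa$ is large. By the method of continuity, it remains to prove \eqref{maxreg} locally uniformly in $\kappa\in(1/2,\infty)$. From (H1) and \eqref{L0} we already have
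\begin{equation}\label{garding}
\|\Phi\|_\X+\gamma\|\Phi\|_Q\le C\|L\Phi\|_Q+C\|\Phi/t\|_Q.
\end{equation}

Put $\xi=\Phi^2/(2t)$. A direct computation gives
\begin{equation}\label{pointw}
\frac\Phi tL\Phi=\LL\xi+e,\qquad e:=\Big(\kappa-\frac12\Big)\frac{\Phi^2}{t^2}+\frac{|\nabla\Phi|^2+\gamma\Phi^2}t.
\end{equation}
By \eqref{total}, $\iint\rho\LL\xi=-\iint F\cdot\nabla\xi$, and $|F\cdot\nabla\xi|\le\rho e/2$ because $\gamma\ge\Lambda^2$. Therefore
$\iint\rho e\le2\|\rho\|_\infty\|\Phi/t\|_Q\|L\Phi\|_Q$.
Next we integrate \eqref{pointw} against the function $\chi$ of (H2). The derivatives of $\chi$ vanish a.e.\ on $\{\rho<c\}$, so
\[
\Big|\iint\chi\LL\xi\Big|=\Big|\iint\xi\,\partial_t\chi+\nabla\chi\cdot\nabla\xi+\chi\nabla p\cdot\nabla\xi\Big|\le C_\eps\iint\rho e+\eps\|\Phi/t\|_Q\|\Phi\|_\X.
\]
Since $1\le\chi+\rho/c$, we obtain $(\kappa-\frac12)\|\Phi/t\|_Q\le C_\eps\|L\Phi\|_Q+\eps\|\Phi\|_\X$. For small $\eps$, this and \eqref{garding} give \eqref{maxreg}.
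\end{proof}

\section{Coupling by soft congestion}\label{s4}

\subsection{Estimates}

\begin{lem}\label{upgrade}
Every weak solution of \eqref{sys}, \eqref{soft} satisfies $\rho\in L^\infty((\tau,T)\times\Omega)$ and $\rho_i\in L^2(\tau,T;H^1)\cap H^1(\tau,T;H^{-1})$ for $0<\tau<T$. If $\rho_0$ is bounded, one can take $\tau=0$.
\end{lem}

\begin{proof}
\emph{Step 1: $\rho(t)\in H^{-1}$ for a.e.\ $t\in(0,1)$.} This is clear if $n=1$, so let $n\ge2$. Put $G=\int_0^1P_s\,ds$ and $f=G\rho\ge0$. Since $\Delta G=P_1-I$, we have $\partial_tf-\Delta f\le P_1\rho^m+G\dive F$. By \eqref{gauss}, for $s\le1$,
\[
|P_sG\dive F|(x)\le C\int_\Omega\frac{\rho(y)\,dy}{(|x-y|+\sqrt s)^{n-1}}\le\frac C{\sqrt s}\int_\Omega\frac{\rho(y)\,dy}{(|x-y|+\sqrt s)^{n-2}}\le\frac C{\sqrt s}P_sf(x).
\]
Duhamel's formula yields $f(t)\le P_t(f(0)+C)+C\int_0^t(t-s)^{-1/2}P_{t-s}f(s)\,ds$. We iterate this inequality. As $f\in L^\infty(0,1;L^1)$, the remainder tends to $0$, and $f(t)\le CP_t(f(0)+C)$. So $f(t)$ is bounded and $\int\rho(t)G\rho(t)<\infty$, which is the claim.

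\emph{Step 2: if $\rho(t_0)\in H^{-1}$, then $\rho\in L^{m+1}((t_0,T)\times\Omega)$.} Let $\bar\rho$ be the mean of $\rho$, and let $-\Delta\psi_\delta=P_\delta\rho-\bar\rho$. Testing \eqref{total} with $P_\delta\psi_\delta$ gives
\[
\frac12\frac d{dt}\|\nabla\psi_\delta\|^2+\int_\Omega P_\delta u\,P_\delta\rho\le\bar\rho\int_\Omega u+\Lambda\int_\Omega P_\delta\rho\,|\nabla\psi_\delta|.
\]
Since $P_\delta u\ge P_\delta\rho\ge0$, the lemmas of Gronwall and Fatou show that $u\rho$ is integrable.

\emph{Step 3.} Take $t_1\ge t_0$ with $\rho(t_1)\in L^{m+1}$. We now have $F\in L^2((t_1,T)\times\Omega)$. For this fixed $F$, the standard implicit time discretization \cite{AL} gives a solution $\tilde\rho\in L^\infty(t_1,T;L^{m+1})$ of \eqref{total} starting from $\rho(t_1)$, with $\tilde u=\tilde\rho+|\tilde\rho|^{m-1}\tilde\rho\in L^2(t_1,T;H^1)$. The computation of Step 2, applied to $\rho-\tilde\rho$, gives $\iint P_\delta(u-\tilde u)P_\delta(\rho-\tilde\rho)\le0$. Letting $\delta\to0$, we find $\rho=\tilde\rho$.

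We may therefore test \eqref{total} with truncated powers of $\rho$. This gives
$\frac d{dt}\int\rho^q+\|\nabla\rho^{q/2}\|^2\le Cq^2\int\rho^q$ for $q\ge2$.
By Moser's iteration, $\rho$ is bounded away from $t=t_1$, and up to $t_1$ if $\rho(t_1)$ is bounded. Finally, $\rho_i$ solves a heat equation whose source is the divergence of $\frac{\rho_i}\rho\nabla\rho^m+F_i\in L^2$, which gives its regularity. The times $t_0,t_1$ can be taken arbitrarily small, and equal to $0$ if $\rho_0$ is bounded.
\end{proof}

Once $\rho$ is bounded, it solves the uniformly parabolic equation
\begin{equation}\label{lin}
\partial_t\rho=\dive(a\nabla\rho+\rho\bar b),\qquad a=1+m\rho^{m-1},\quad\bar b=F/\rho,\quad|\bar b|\le\Lambda.
\end{equation}
The H\"older estimate and the Harnack inequality of \cite{AS} apply to \eqref{lin}. They hold up to the boundary, by flattening and even reflection.

\begin{prop}\label{Hsoft}
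If $m>1$ and $\rho_0$ is bounded, then $p\in L^2(0,T;H^1)$, and (H1), (H2) hold.
\end{prop}

\begin{proof}
Let $\alpha=\min\{\frac14,\frac{m-1}2\}$. We have $|\nabla p|\le C\rho^\alpha|\nabla\rho^\alpha|$. Lemma \ref{lemb}, applied to \eqref{lin}, gives $p\in L^2(0,T;H^1)$ and, for every $\omega>0$,
\begin{equation}\label{vac}
\|1_{\{\rho\le\omega\}}\nabla p\otimes\nabla\Phi\|_Q\le C\omega^\alpha\|\Phi\|_\X.
\end{equation}
By the H\"older estimate, the oscillation of $\rho$ on a parabolic cylinder of radius $r\sqrt t$ around a point $(t,x)$ tends to $0$ with $r$, uniformly in $(t,x)\in Q$. Given $\delta\in(0,1)$, a partition of unity subordinate to such cylinders yields $\tilde\rho$ with
\[
|\rho-\tilde\rho|\le\delta,\qquad|\nabla\tilde\rho|^2+|\partial_t\tilde\rho|\le C_\delta/t.
\]
The function $\chi=\min\{1,(3-\tilde\rho/\delta)_+\}$ equals $1$ on $\{\rho<\delta\}$ and $0$ on $\{\rho>4\delta\}$. So (H2) follows from \eqref{vac}.

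Put $d=\rho-\tilde\rho$ and test \eqref{lin} with $d|\nabla\Phi|^2$:
\[
\iint(a\nabla\rho+F)\cdot\nabla\big(d|\nabla\Phi|^2\big)=-\iint d\,\partial_t\tilde\rho\,|\nabla\Phi|^2-\iint\dive(d^2\nabla\Phi)\,\partial_t\Phi.
\]
With $R=\|t^{-1/2}\nabla\Phi\|_Q$, Young's inequality gives
$\|\nabla\rho\otimes\nabla\Phi\|_Q^2\le C\delta^2\|\Phi\|_\X^2+C_\delta R^2$.
By \eqref{interp}, (H1) holds with $\nabla\rho$ in place of $\nabla p$. On $\{\rho>\omega\}$ we have $|\nabla p|\le C_\omega|\nabla\rho|$. Together with \eqref{vac}, this proves (H1).
\end{proof}

\subsection{Uniqueness of weak solutions to \eqref{sys}, \eqref{soft}}

\begin{proof}[Proof of Theorem \ref{thsoft}(i) for $m>1$]
Take two solutions with the same data. Let $\kappa=3/4$ and
\[
Z=\sum_i\big\|(\gamma+1/t)^{-1/2}\varpi\hr_i\big\|_Q.
\]
This is finite because $\hr_i$ is bounded. From \eqref{psi} we get $\|\nabla\psi(t)\|^2+\int_0^t\|\hr\|^2\le Ct^2$. Multiplying \eqref{psi} by $\varpi^2$, we then get
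\begin{equation}\label{sum}
\|\varpi\hr\|_Q\le CZ,
\end{equation}
with $C$ independent of $\gamma$. Subtracting the equations gives, for $\phi\in\X$,
\begin{equation}\label{idsoft}
\iint\hr_i\LL\phi=\iint\hat p\,\dive(\rho_i'\nabla\phi)-\iint\hr_ib_i\cdot\nabla\phi.
\end{equation}
Let $\alpha$ be as in Proposition \ref{Hsoft}. We have $|\hat p|\le C(\rho')^{\alpha-1}|\hr|$, by concavity of $p$ if $m<2$ and by boundedness if $m\ge2$. As $\rho_i'\le\rho'$, it follows that
\[
|\hat p\,\dive(\rho_i'\nabla\phi)|\le C|\hr|\big(|\Delta\phi|+|\nabla(\rho_i')^\alpha||\nabla\phi|\big).
\]
Lemma \ref{lemb} and (H1) for $p'$ give $\|\nabla(\rho_i')^\alpha\otimes\nabla\Phi\|_Q\le C\|\Phi\|_\X$.

Fix $\tau\in(0,T)$, solve $L\Phi=1_{\{t>\tau\}}\varpi\hr_i$ by Proposition \ref{dual}, and put $\phi_0=\varpi\Phi$. We take $\phi=\vartheta_s\phi_0$ in \eqref{idsoft}, with $2s<\tau$. By \eqref{interp}, \eqref{conj}, \eqref{maxreg} and \eqref{sum},
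\begin{equation}\label{almost}
\|L\Phi\|_Q^2\le CZ\|L\Phi\|_Q+\frac1s\int_s^{2s}\!\!\int_\Omega|\hr_i\phi_0|,
\end{equation}
with $C$ independent of $\gamma,\tau,s$. On $(0,\tau)$ we have $\LL\phi_0=0$, so \eqref{total} gives
\[
\frac d{dt}\int_\Omega\rho\phi_0^2=2\int_\Omega\rho|\nabla\phi_0|^2-2\int_\Omega\phi_0F\cdot\nabla\phi_0\ge-\frac{\Lambda^2}2\int_\Omega\rho\phi_0^2.
\]
Hence $\int\rho\phi_0^2$ stays bounded as $t\to0$. Since $|\hr_i|\le\rho+|\hr|$, we have $|\hr_i|\le(\rho|\hr_i|)^{1/2}+|\hr|$. The last term of \eqref{almost} is thus at most
\[
C(\Phi)\sup_{t\le2s}\|\hr_i(t)\|_{L^1}^{1/2}+Cs^{1/4}\|\Phi/t\|_Q,
\]
which tends to $0$ with $s$. Letting $s\to0$ and then $\tau\to0$, we obtain $\|\varpi\hr_i\|_Q\le CZ$. So $\sqrt\gamma\,Z\le CZ$, and $Z=0$ for large $\gamma$.
\end{proof}

For part (ii) we combine the Hellinger distance with one of the quantities that Chmaycem, Jazar and Monneau \cite{CJM} found to be monotone for the porous medium equation.

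\begin{proof}[Proof of Theorem \ref{thsoft}(ii), and of (i) for $m=1$]
By Lemma \ref{upgrade}, bounded data are attained in $L^2$, so it suffices to prove (ii). We may assume $\rho_0\ne0$. On $[\tau,T]\times\overline\Omega$, with $\tau>0$, the functions $\rho,\rho'$ are bounded above and, by Harnack's inequality, away from $0$. Put
\[
\alpha=\tfrac m2,\quad k=m-1,\quad\Gamma=(\rho^\alpha-\rho'^\alpha)^2,\quad H=\sum_i\big(\sqrt{\rho_i}-\sqrt{\rho_i'}\big)^2,\quad\xi=\nabla\log\rho,\quad\zeta=\nabla\log\rho'.
\]
The chain rule and \eqref{lin} give
\begin{equation}\label{dG}
\frac1{2\alpha}\frac d{dt}\int_\Omega\Gamma=-\int_\Omega\big(D_0+mD_k+X\cdot\bar b+Y\cdot\bar b'\big),\qquad D_j:=\rho^jX\cdot\xi+\rho'^jY\cdot\zeta,
\end{equation}
where
\[
X=\alpha(\rho\rho')^\alpha(\xi-\zeta)+k\rho^\alpha(\rho^\alpha-\rho'^\alpha)\xi,\qquad Y=-\alpha(\rho\rho')^\alpha(\xi-\zeta)-k\rho'^\alpha(\rho^\alpha-\rho'^\alpha)\zeta.
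\]
By symmetry, consider a point where $\rho/\rho'=e^h\ge1$. For $j\in\{0,k\}$ we have $D_j=(\rho\rho')^\alpha(a_1|\xi|^2-2a_2\,\xi\cdot\zeta+a_3|\zeta|^2)$, with
\[
a_1=\rho^j(ke^{\alpha h}+1-\alpha),\qquad a_2=\tfrac\alpha2(\rho^j+\rho'^j),\qquad a_3=\rho'^j(ke^{-\alpha h}+1-\alpha).
\]
Since $j\le k\le\alpha$, we have $\alpha\sinh\frac{jh}2\le k\sinh\frac{\alpha h}2$. Hence
\[
a_1a_3-a_2^2=(\rho\rho')^j\big(4k(1-\alpha)\sinh^2\tfrac{\alpha h}2-\alpha^2\sinh^2\tfrac{jh}2\big)\ge k(5-3m)(\rho\rho')^j\sinh^2\tfrac{\alpha h}2.
\]
Moreover $a_2=a_3$ if $k=0$, and $|a_2/a_3-1|\le Ce^{jh/2}\sinh\frac{\alpha h}2$ in general. We complete the square in $\zeta$ and use $\Gamma=4(\rho\rho')^\alpha\sinh^2\frac{\alpha h}2$. This gives
\[
D_j\ge c\big((\rho\rho')^\alpha\rho'^j|\xi-\zeta|^2+k\rho^j\Gamma|\xi|^2\big),\qquad c=c(m)>0.
\]
Now $\nabla\hat p=m(\rho^k\xi-\rho'^k\zeta)$ and $\rho^k-\rho'^k\le\rho^{k-\alpha}\sqrt\Gamma$. The last bound therefore implies
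\[
|X+Y|^2\le C\Gamma D_0,\qquad|Y|^2\le C\rho D_k,\qquad\sqrt{\rho\rho'}\,|\nabla\hat p|^2\le CD_k.
\]
Also $\rho(\bar b-\bar b')=\hat F-\hr\,\bar b'$, so that $\rho|\bar b-\bar b'|^2\le CH$. Write $X\cdot\bar b+Y\cdot\bar b'=(X+Y)\cdot\bar b-Y\cdot(\bar b-\bar b')$. Then \eqref{dG} and Young's inequality give
\begin{equation}\label{dG2}
\frac d{dt}\int_\Omega\Gamma+c\int_\Omega\sqrt{\rho\rho'}\,|\nabla\hat p|^2\le C\int_\Omega(\Gamma+H).
\end{equation}

The function $y=\rho_i+\delta$ solves $\partial_ty=\dive(\nabla y+yE)$ with $E=(\nabla p+b_i)\rho_i/y$, and likewise for $y'=\rho_i'+\delta$. Hence
\[
\frac d{dt}\int_\Omega(\sqrt y-\sqrt{y'})^2=-\frac12\int_\Omega\sqrt{yy'}\,\nabla\log\frac y{y'}\cdot\Big(\nabla\log\frac y{y'}+E-E'\Big)\le\frac18\int_\Omega\sqrt{yy'}\,|E-E'|^2.
\]
By dominated convergence as $\delta\to0$, $\frac d{dt}\int H\le\frac N8\int\sqrt{\rho\rho'}|\nabla\hat p|^2$. With \eqref{dG2} and Gronwall's lemma, this gives $\int(\Gamma+H)(t)\le C\int(\Gamma+H)(\tau)$, with $C$ independent of $\tau$. The right-hand side tends to $0$ with $\tau$.
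\end{proof}

\section{Coupling by hard congestion}\label{s5}

In this section we consider an arbitrary weak solution of \eqref{sys}, \eqref{hard}. Constants depend only on $\Omega,N,\Lambda,T,\int\rho_0$ and the parameters displayed. We write $\sigma=1-\rho$, so that
\begin{equation}\label{sigma}
\partial_t\sigma=\dive(\nabla\sigma-\nabla p-F).
\end{equation}
For $\eta>0$ we put $\theta(s)=\min\{s/\eta,1\}$ and $\Theta(s)=\int_0^s\theta$.

\subsection{The pressure and the saturated zone}

Identity \eqref{compl} below is classical for one population \cite{MRCS,DMM}.

\begin{lem}\label{press}
For a.e.\ $t$ the following holds. If $\xi\in H^1$ is nonnegative and vanishes a.e.\ on $\{\rho(t)<1\}$, then
\begin{equation}\label{compl}
\langle\partial_t\rho(t),\xi\rangle=0,\qquad\int_\Omega(\nabla p+F)\cdot\nabla\xi=0.
\end{equation}
Moreover $p(t)\le C$, and for all $v\in H^1$ and $0<\eta\le1$,
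\begin{equation}\label{form}
\|v\nabla p\|\le C\|v\|_{H^1},\qquad\int_{\{p<\eta\}}|\nabla p|^2v^2\le C\eta\|v\|_{1,1/\eta}^2.
\end{equation}
\end{lem}

\begin{proof}
Let $t$ be a Lebesgue point of $\nabla u+F$ as an $L^2(\Omega)$-valued map. The function $s\mapsto\int\xi\rho(s)$ is differentiable at $t$ and has a maximum there. As $\nabla\rho\cdot\nabla\xi=0$ a.e., \eqref{compl} follows.

The choice $\xi=(p-k)_+$, $k\ge0$, gives $\|\nabla(p-k)_+\|\le\Lambda|\{p>k\}|^{1/2}$. The pressure vanishes on a set of measure at least $|\Omega|-\int\rho_0$. By the Sobolev--Poincar\'e inequality, for some $q>2$ and all $h>k$ we have $(h-k)|\{p>h\}|^{1/q}\le C|\{p>k\}|^{1/2}$. Stampacchia's lemma gives $p\le C$.

For Lipschitz $v$ and any $\eta>0$, the choice $\xi=\min\{p,\eta\}v^2$ gives
\[
\int_{\{p<\eta\}}|\nabla p|^2v^2\le\Lambda^2\|v\|^2+4\eta\|\nabla v\|\big(\|v\nabla p\|+\Lambda\|v\|\big).
\]
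We use this first with $\eta$ larger than the bound on $p$, and then with $\eta\le1$. The case $v\in H^1$ follows by density.
\end{proof}

The next lemma says that $\rho$ is close to $1$ near the support of the pressure. It is a scale-invariant form of the continuity of the saturation, which for elliptic--parabolic equations goes back to DiBenedetto and Gariepy \cite{DG}. We include a proof in our setting.

\begin{lem}\label{sep}
For each $\omega\in(0,1)$ there is a locally Lipschitz $\chi:(0,5T]\times\overline\Omega\to[0,1]$ such that
\[
\chi=1\text{ a.e.\ on }\{p>0\},\qquad\chi=0\text{ a.e.\ on }\{\sigma>\omega\},\qquad|\nabla\chi|^2+|\partial_t\chi|\le C_\omega/t.
\]
\end{lem}

\begin{proof}
Fix $t_0\in(0,8T]$ and $x_0\in\overline\Omega$. For $r\le\sqrt{t_0}$ put $Q(r)=(t_0-r^2,t_0)\times(\overline\Omega\cap B_r(x_0))$ and $S(r)=\operatorname{ess\,sup}_{Q(r)}\sigma$.

\emph{Step 1: there is $\delta=\delta(\omega)>0$ such that $p=0$ a.e.\ in $Q(r/2)$ whenever $r\le1$ and}
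\begin{equation}\label{small}
|\{\sigma<\omega/2\}\cap Q(r)|\le\delta r^{n+2}.
\end{equation}
Let $k_j=1-\frac\omega4(1+2^{-j})$, $r_j=\frac r2(1+2^{-j})$ and $A_j=\{u>k_j\}\cap Q(r_j)$. Let $\zeta_j$ be the usual parabolic cutoff between $Q(r_{j+1})$ and $Q(r_j)$. We test \eqref{total} with $(u-k_j)_+\zeta_j^2=(\rho-k_j)_+\zeta_j^2+p\zeta_j^2$. By \eqref{compl}, the last term does not contribute to the time derivative. Since $p$ is bounded, $(u-k_j)_+\le C_\omega(\rho-k_j)_+$. So $w=(u-k_j)_+\zeta_j$ satisfies
\[
\sup_t\|w\|^2+\iint|\nabla w|^2\le C_\omega4^jr^{-2}|A_j|.
\]
The left-hand side controls the square of the $L^{2+4/n}$ norm of $w$. Hence $Y_j=r^{-n-2}|A_j|$ satisfies $Y_{j+1}\le C_\omega^{j+1}Y_j^{1+2/n}$. If $Y_0\le\delta$ is small, then $Y_j\to0$, and $u\le1-\omega/4$ in $Q(r/2)$.

\emph{Step 2: for $0<t-s\le1$,}
\begin{equation}\label{subsol}
\sigma(t)\le P_{t-s}\sigma(s)+C\sqrt{t-s}.
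\end{equation}
Test \eqref{sigma} with $\theta(\sigma)\xi$, where $\xi(t')=P_{t-t'}\xi_0$ and $0\le\xi_0\in C_c^\infty(\Omega)$. This function vanishes on $\{p>0\}$, so the pressure drops out. Since $|\nabla\sigma|^2-F\cdot\nabla\sigma\ge-\Lambda^2/4$, we get
\[
\frac d{dt'}\int_\Omega\Theta(\sigma)\xi\le\frac{\Lambda^2}{4\eta}\int_\Omega\xi+\Lambda\int_\Omega|\nabla\xi|\le C\big(\eta^{-1}+(t-t')^{-1/2}\big)\int_\Omega\xi_0.
\]
Integrate over $(s,t)$, use $\sigma-\eta/2\le\Theta(\sigma)\le\sigma$, and take $\eta=\sqrt{t-s}$.

\emph{Step 3.} Let $\ell\ge2$ and $r\le\min\{1,\sqrt{t_0}/\ell\}$. Suppose that $S(\ell r)>\omega$ and that \eqref{small} fails. Then there are $c_1=c_1(\omega)\in(0,1/2)$ and $s\in(t_0-r^2,t_0-2c_1^2r^2)$ such that $E=\{\sigma(s)<\omega/2\}\cap B_r(x_0)$ has measure at least $c_1r^n$, and
\[
\sigma(s)\le S(\ell r)-\tfrac\omega21_E+1_{\Omega\setminus B_{\ell r}(x_0)}.
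\]
By \eqref{subsol} and \eqref{gauss}, there is $c_2=c_2(\omega)>0$ such that
$S(c_1r)\le S(\ell r)-2c_2+Ce^{-\ell^2/C}+Cr$.
Fix $\ell$ large and $r_*\le1$ small, depending on $\omega$, so that this gives $S(c_1r)\le S(\ell r)-c_2$ for $r\le r_*$. Apply it successively to $r=(c_1/\ell)^j\min\{r_*,\sqrt{t_0}/\ell\}$, $j\ge0$. As $0\le S\le1$, one of the two assumptions fails for some $j\le1/c_2+1$. By Step 1, there is thus $c_*=c_*(\omega)>0$ such that
\begin{equation}\label{dich}
\text{in }Q(c_*\sqrt{t_0}),\quad\text{either }p=0\text{ a.e.\ or }\sigma\le\omega\text{ a.e.}
\end{equation}

Let $\Sigma$ be the essential support of $p$ in $(0,\infty)\times\overline\Omega$. For a large $J=J(\omega)$, define
\[
\chi(s,y)=\sup_{(t,x)\in\Sigma}\Big(1-J\frac{|s-t|}t-J\frac{|y-x|}{\sqrt t}\Big)_+,
\]
with $\chi=0$ if $\Sigma$ is empty. Then $\chi=1$ on $\Sigma$, and the bounds on the derivatives hold. If $\chi(s,y)>0$, then $(s,y)$ and some point $(t,x)\in\Sigma$ both lie in the cylinder $Q(c_*\sqrt{t_0})$ with $x_0=x$ and $t_0=t(1+2/J)$. By \eqref{dich}, $\sigma\le\omega$ a.e.\ near $(s,y)$.
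\end{proof}

\subsection{Estimates on the gradients}

The first inequality in \eqref{form} has a large constant, whereas (H1) asks for a small one. The gain comes from averaging in time. Up to lower order terms, $\Delta p$ is nonnegative and equals $-(\partial_t-\Delta)\sigma$, and $\sigma$ is small near the support of $p$. The passage from $\Delta p$ to $|\nabla p|^2$ below is in the spirit of Maz'ya and Verbitsky \cite{MV}.

\begin{prop}\label{Hhard}
Properties (H1) and (H2) hold.
\end{prop}

\begin{proof}
For (H2), take $1-\chi$, with $\chi$ given by Lemma \ref{sep} for $\omega=1/2$. If $n=1$, (H1) follows from $\|\nabla p(t)\|\le C$, from $\|v\|_\infty\le\eps\|\nabla v\|+C_\eps\|v\|$ and from \eqref{interp}. Let $n\ge2$. For $v$ defined on $\R\times\Omega$, with Fourier transform $\mathcal Fv$ in time, put
\[
E_\lambda(v)=\int_\R\|v\|_{1,\lambda}^2\,dt,\quad W_\lambda(v)=E_\lambda(v)+\int_\R\|\partial_tv\|_{-1,\lambda}^2\,dt,\quad X_\lambda(v)=E_\lambda(v)+\int_\R|\nu|\,\|\mathcal Fv(\nu)\|^2\,d\nu.
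\]
We claim that for each $\eps>0$ there is $J$ such that, for all $\tau\in(0,T]$ and all smooth $v$ supported in $[\tau,4\tau]\times\overline\Omega$,
\begin{equation}\label{claim}
\iint|\nabla p|^2v^2\le\eps X_\lambda(v),\qquad\lambda=J/\tau.
\end{equation}

Let $\eta\in(0,1)$, and let $\chi$ be given by Lemma \ref{sep} with $\omega=\eta$. Take $J\ge1$ so large, depending on $\eta$, that $\lambda\ge\eta^{-2}$ and $|\nabla\chi|^2+|\partial_t\chi|\le\lambda$ for $\tau/2\le t\le5\tau$. Constants without a subscript $\eta$ do not depend on $\eta$, and no constant depends on $\tau$ or $J$. Define
\[
\mu=\eta^{-1}\Big(1_{\{p<\eta\}}\big(|\nabla p|^2+F\cdot\nabla p\big)+\Lambda^2/4\Big)\ge0.
\]
Apply \eqref{compl} to $\theta(p)\xi_\pm$, and use \eqref{form}. For a.e.\ $t$, all Lipschitz $\xi$ and all $V\in H^1$, we obtain
\begin{equation}\label{mu}
\int_\Omega\mu\xi=-\int_\Omega\theta(p)(\nabla p+F)\cdot\nabla\xi+\frac{\Lambda^2}{4\eta}\int_\Omega\xi,\qquad\int_\Omega\mu V^2\le C\|V\|_{1,1/\eta}^2.
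\end{equation}

\emph{Step 1: if $V$ has compact support in $(\tau/2,5\tau)\times\overline\Omega$, then}
\begin{equation}\label{muW}
\iint\mu V^2\le C\eta^{1/2}W_\lambda(V).
\end{equation}
By density we may take $V$ smooth. Let $U=\chi V$. The choice of $\lambda$ gives $w^2:=W_\lambda(U)\le CW_\lambda(V)$ and $\iint U^2\le\eta^2w^2$. Moreover $\sigma\le\eta$ a.e.\ on $\{U\ne0\}$. Put $y^2=\iint U^2|\nabla\sigma|^2$, and test \eqref{sigma} with $\sigma U^2$. The pressure drops out, and
\[
y^2=\iint\sigma^2U\partial_tU-2\iint\sigma U\nabla\sigma\cdot\nabla U+\iint F\cdot\nabla(\sigma U^2)\le C(\eta^2w^2+\eta wy).
\]
For the first integral we used $E_\lambda(\sigma^2U)^{1/2}\le\eta^2w+2\eta y$. So $y\le C\eta w$ and $E_\lambda(\sigma U)^{1/2}\le C\eta w$. Now test \eqref{sigma} with $U^2$. Since $\chi=1$ a.e.\ on $\{p>0\}$,
\[
\Big|\iint\nabla p\cdot\nabla V^2\Big|=\Big|\iint\nabla p\cdot\nabla U^2\Big|=\Big|\iint(\nabla\sigma-F)\cdot\nabla U^2-2\iint\sigma U\partial_tU\Big|\le C\eta w^2.
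\]
Take $\xi=V^2$ in \eqref{mu}. By \eqref{form}, replacing $\theta(p)\nabla p$ by $\nabla p$ costs at most $C\eta^{1/2}E_\lambda(V)$. The two remaining terms are at most $C\eta E_\lambda(V)$. This proves \eqref{muW}.

\emph{Step 2: if $V$ is supported in $[\tau,4\tau]\times\overline\Omega$, then}
\begin{equation}\label{muX}
\iint\mu V^2\le C\eta^{1/4}X_\lambda(V).
\end{equation}
Write $V=V_1+V_2$, where $V_1$ contains the modes $e^{i\nu t}e_k$ with $|\nu|\le\eta^{-1/4}(\lambda+\lambda_k)$. Then $W_\lambda(V_1)\le\eta^{-1/4}X_\lambda(V)$ and $E_\lambda(V_2)\le\eta^{1/4}X_\lambda(V)$. Let $\zeta\in C_c^\infty(\tau/2,5\tau)$ be a cutoff equal to $1$ on $[\tau,4\tau]$, with $|\zeta'|\le C/\tau\le C\lambda$. We have $V=\zeta V_1+\zeta V_2$. Apply \eqref{muW} to $\zeta V_1$, and the inequality in \eqref{mu} to $\zeta V_2$.

\emph{Step 3: from $\mu$ to $|\nabla p|^2$ at a fixed time.} Extend $v(t)$ to $\R^n$ by a fixed linear operator which is bounded on $L^2$ and on $H^1$. Put $r=\sqrt\eta$ and $v_*(y)^2=\sup_{s\le r}\fint_{B_s(y)}v^2$. We show that
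\begin{equation}\label{step3}
\|v\nabla p\|^2\le C\int_\Omega\mu v_*^2+C\eta\|\nabla v\|^2+C_\eta\|v\|^2.
\end{equation}
Let $g_0$ have zero mean and $\nabla g_0=\Pi(\theta(p)F)$. It is bounded in $W^{1,2n}(\Omega)$. Hence $|g_0|\le C$ and $\|v\nabla g_0\|^2\le\eta\|\nabla v\|^2+C_\eta\|v\|^2$. Put $q=\Theta(p)+g_0$, so that $\nabla p=\nabla q-\nabla g_0+(1-\theta(p))\nabla p$. By \eqref{form}, it suffices to prove \eqref{step3} for $\nabla q$.

We have $|q|\le C$, and $\Delta q=\mu-\Lambda^2/(4\eta)$ by \eqref{mu}. Consequently
\begin{equation}\label{pot}
\int_0^\eta P_s\mu\,ds=P_\eta q-q+\Lambda^2/4\le C.
\end{equation}
Differentiating this identity, and using \eqref{gauss} and $\int\mu\le C_\eta$, we find
\[
|\nabla q|\le C_\eta+CI,\qquad I(x):=\int_{\Omega\cap B_r(x)}|x-y|^{1-n}\mu(y)\,dy.
\]
Expand $\int I^2v^2$ as an integral over $(x,y,y')$. By symmetry we may restrict to $|x-y|\le|x-y'|$. There $d:=|y-y'|<2r$ and $|x-y'|\ge(|x-y|+d)/3$. The resulting kernel is a decreasing function of $|x-y|$, so the integral in $x$ is at most
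\[
C\int_{B_r(y)}\frac{v(x)^2\,dx}{|x-y|^{n-1}(|x-y|+d)^{n-1}}\le Cv_*(y)^2\int_0^r\frac{ds}{(s+d)^{n-1}}\le Cv_*(y)^2\int_{d/4}^r\frac{ds}{s^{n-1}}.
\]
By \eqref{gauss}, the last integral is at most $C\int_0^\eta K_s(y,y')\,ds$. Integrating against $\mu(y)\mu(y')$ and using \eqref{pot}, we get $\int I^2v^2\le C\int\mu v_*^2$. This proves \eqref{step3}.

\emph{Step 4: proof of \eqref{claim}.} Let $\M$ be the Hardy--Littlewood maximal operator in space. Fix $a\in(1,2)$ with $a>2n/(n+2)$, so that $W^{1,a}(B_1)$ embeds compactly in $L^2(B_1)$. By Ehrling's lemma and scaling, for every $\delta>0$,
\[
\Big(\fint_{B_s(y)}v^2\Big)^{1/2}\le C_\delta\fint_{B_s(y)}|v|+\delta s\Big(\fint_{B_s(y)}|\nabla v|^a\Big)^{1/a}.
\]
Put $h=(\M|\nabla v|^a)^{1/a}$ and $g=(\eta^{-1}-\Delta_{\R^n})^{-1/2}h$. The kernel of the last operator is positive, and at least $c|x|^{1-n}$ for $|x|\le r$. So for $s\le r$,
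\[
s\Big(\fint_{B_s(y)}|\nabla v|^a\Big)^{1/a}\le Cs\inf_{B_s(y)}h\le Cg(y).
\]
Thus $v_*\le C_\delta\M v+C\delta g$. By \eqref{mu} and the maximal theorem in $L^{2/a}$,
\[
\int_\Omega\mu g^2\le C\|g\|_{1,1/\eta}^2\le C\|h\|_{L^2(\R^n)}^2\le C\|v\|_{H^1}^2.
\]
The operator $\M$ commutes with translations and is Lipschitz on $L^2(\R^n)$. The $H^1$ seminorm in space and the $H^{1/2}$ seminorm in time are both given by $L^2$ norms of differences. As in \cite{Ki}, it follows that $X_\lambda(\M v)\le CX_\lambda(v)$. We apply \eqref{muX} to $\M v$ and integrate \eqref{step3} in time:
\[
\iint|\nabla p|^2v^2\le\big(C_\delta\eta^{1/4}+C\delta^2+C\eta+C_\eta T/J\big)X_\lambda(v).
\]
Choosing $\delta$, then $\eta$, then $J$, we obtain \eqref{claim}.

\emph{Step 5.} Let $\tau_k=2^{-k}T$. Choose smooth functions $\zeta_k(t)$ supported in $[\tau_k,4\tau_k]$, with $|\zeta_k'|\le C/\tau_k$ and $\sum_{k\ge0}\zeta_k^2=1$ on $(0,T]$. For $\Phi\in\D$, Plancherel's theorem gives
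$\int|\nu|\,\|\mathcal F(\zeta_k\nabla\Phi)\|^2d\nu\le\|\partial_t(\zeta_k\Phi)\|_Q\|\zeta_k\Delta\Phi\|_Q$.
Apply \eqref{claim} to the components of $\zeta_k\nabla\Phi$ and sum over $k$. With \eqref{interp}, we get
\[
\|\nabla p\otimes\nabla\Phi\|_Q^2\le C\eps\|\Phi\|_\X^2+4\eps J\|\Phi/t\|_Q\|\Phi\|_\X.
\]
Since $\eps$ is arbitrary, (H1) follows.
\end{proof}

We also need a bound against functions with no regularity in time. For $\gamma\ge1$ put
\[
[v]_\gamma^2=\|\nabla v\|_Q^2+\operatorname*{ess\,sup}_{0<t<T}\|v(t)\|^2+\gamma\|v\|_Q^2.
\]
Below, $o(1)$ denotes constants which tend to $0$ as $\gamma\to\infty$.

\begin{lem}\label{lemd}
We have $\iint_Q|\nabla\rho_i|\,|v|^2\le o(1)\,[v]_\gamma^2$ for all $v$.
\end{lem}

\begin{proof}
Let $y=\rho_i-P_t\rho_{i,0}$. Then $|y|\le1$, $y(0)=0$ and $\partial_ty-\Delta y=\dive H$, where $H=\rho_i(\nabla p+b_i)$. By \eqref{form}, $\|H(t)\|_{L^2(\Omega\cap B_{3r})}\le Cr^{n/2-1}$ for a.e.\ $t$ and every ball with $r\le1$. Let $\zeta$ be a cutoff between $B_{2r}$ and $B_{3r}$. For $\xi\in H^1$,
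\[
\big\langle(\partial_t-\Delta+r^{-2})(\zeta y),\xi\big\rangle=\int_\Omega\big(-H\cdot\nabla(\zeta\xi)+y\nabla\zeta\cdot\nabla\xi-\xi\nabla\zeta\cdot\nabla y+r^{-2}\zeta y\xi\big).
\]
An integration by parts and the trace inequality bound the third term by $C\|\xi\nabla\zeta\|_{W^{1,1}}$. So the right-hand side is at most $Cr^{n/2-1}\|\xi\|_{1,r^{-2}}$. By de Simon's theorem \cite{dS}, a nonnegative self-adjoint operator on a Hilbert space has maximal $L^q$ regularity for $1<q<\infty$, with a constant depending only on $q$. We apply this to $r^{-2}-\Delta$ on $(H^{-1},\|\cdot\|_{-1,r^{-2}})$. It bounds $\nabla(\zeta y)$ in $L^q(0,T;L^2)$ by $C_qr^{n/2-1}$, whence
\[
\Big\|\int_{\Omega\cap B_{2r}}|\nabla y|\Big\|_{L^q(0,T)}\le C_qr^{n-1}.
\]
For each dyadic $r$ there are $Cr^{-n}$ balls of radius $2r$ such that every ball of radius $r$ centred in $\Omega$ lies in one of them. Fix $q>\max\{2n,6\}$. Then
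\[
A(t):=\sup_{x\in\Omega,\ r\le1}r^{3/2-n}\int_{\Omega\cap B_r(x)}|\nabla y(t)|\qquad\text{satisfies}\qquad\|A\|_{L^q}\le C\sum_{k\ge0}2^{-k(1/2-n/q)}\le C.
\]

By \eqref{gauss}, $P_s|\nabla y|\le CA(1+s^{-3/4})$. So $G=(\lambda-\Delta)^{-1}|\nabla y|$ satisfies $0\le G\le CA\lambda^{-1/4}$ for $\lambda\ge1$. Testing the equation of $G$ with $|v|^2/(G+\delta)$ and letting $\delta\to0$ gives
$\int|\nabla y||v|^2\le CA\lambda^{-1/4}\|v\|_{1,\lambda}^2$.
Take $\lambda=1+(A/\eps)^4$, and recall that $|\nabla P_t\rho_{i,0}|\le Ct^{-1/2}$. We obtain
\[
\int_\Omega|\nabla\rho_i||v|^2\le C\eps\|\nabla v\|^2+A_\eps(t)\|v\|^2,\qquad\|A_\eps\|_{L^{3/2}(0,T)}\le C_\eps.
\]
By H\"older's inequality, the time integral of the right-hand side is at most $(C\eps+C_\eps\gamma^{-1/3})[v]_\gamma^2$.
\end{proof}

\subsection{Uniqueness of weak solutions to \eqref{sys}, \eqref{hard}}

Take two solutions as in Theorem \ref{thhard}, and let $\psi$ be as in \eqref{psi}. By elliptic regularity and \eqref{psi}, $\psi\in L^2(0,T;H^3)$ and $\nabla\psi\in L^\infty(Q)\cap H^1(Q)$. Define
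\begin{equation}\label{z}
R_i=\dive(\rho_i'\nabla\psi)=\nabla\rho_i'\cdot\nabla\psi-\rho_i'\hr,\qquad z_i=\hr_i+R_i\in L^2(Q),\qquad H_i'=\rho_i'(\nabla p'+b_i').
\end{equation}
The operator $\LL$ is built with the unprimed pressure. The following identity contains no $\hat p$. It also contains no product of $\nabla\rho_i'$ with second derivatives of the test function, a term that we could not estimate.

\begin{prop}\label{ident}
Let $\phi=w\Phi$, where $\Phi\in\D$ and $w=w(t)$ is Lipschitz. Then
\begin{multline}\label{id}
\iint z_i\LL\phi=\iint\Big(R_i\nabla p\cdot\nabla\phi+2\nabla\rho_i'\cdot\nabla^2\psi\nabla\phi+H_i'\cdot\nabla(\nabla\psi\cdot\nabla\phi)\Big)\\
+\iint\Big(\hat F\cdot\Pi(\rho_i'\nabla\phi)-\hat F_i\cdot\nabla\phi\Big).
\end{multline}
\end{prop}

\begin{proof}
By \eqref{psi}, $-\nabla\hat p=\partial_t\nabla\psi-\nabla\Delta\psi+\Pi\hat F$. Subtracting the equations of $\rho_i$ and $\rho_i'$ therefore gives
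\begin{equation}\label{id0}
\iint\hr_i\LL\phi=\iint\rho_i'\big(\partial_t\nabla\psi-\nabla\Delta\psi+\Pi\hat F\big)\cdot\nabla\phi-\iint\hat F_i\cdot\nabla\phi.
\end{equation}
Testing the equation of $\rho_i'$ with $\nabla\psi\cdot\nabla\phi\in H^1(Q)$, we find
\begin{equation}\label{id1}
\iint\rho_i'\,\partial_t\nabla\psi\cdot\nabla\phi=\iint(\nabla\rho_i'+H_i')\cdot\nabla(\nabla\psi\cdot\nabla\phi)+\iint R_i\,\partial_t\phi.
\end{equation}
The fields $\nabla\phi$ and $\nabla\psi$ are tangent to $\partial\Omega$, hence so is their Lie bracket $\nabla^2\psi\nabla\phi-\nabla^2\phi\nabla\psi$. The divergence of the bracket is $\nabla\Delta\psi\cdot\nabla\phi-\nabla\Delta\phi\cdot\nabla\psi$. Both facts extend from finite sums of eigenfunctions to $\psi(t)$ by approximation in $H^3$. Integrating by parts, we get
\begin{equation}\label{id2}
-\iint\rho_i'\nabla\Delta\psi\cdot\nabla\phi=\iint\nabla\rho_i'\cdot\big(\nabla^2\psi\nabla\phi-\nabla^2\phi\nabla\psi\big)+\iint R_i\Delta\phi.
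\end{equation}
In the sum of \eqref{id1} and \eqref{id2}, the terms $\nabla\rho_i'\cdot\nabla^2\phi\nabla\psi$ cancel. Insert this sum in \eqref{id0} and add $\iint R_i\LL\phi$ to both sides.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thhard}]
We may assume $\mathfrak d<s_0:=\min\{1,T\}/2$, since \eqref{stab} is trivial otherwise. Let $\kappa=1-\beta\in(1/2,1)$ and $\mathfrak d<s<s_0$. Put
\[
w=\vartheta_s\varpi,\qquad Z=\sum_i\|wz_i\|_Q,\qquad\Psi=[w\nabla\psi]_\gamma.
\]
Both $Z$ and $\Psi$ are finite, and $\|w\hr\|_Q\le C\Psi$. Until $\gamma$ is fixed, the constants $C$ depend neither on $s$ nor on $\gamma$.

\emph{Step 1: the initial layer.} By \eqref{form}, the fields $\rho_i(\nabla p+b_i)$ and $H_i'$ are bounded in $L^\infty(0,T;L^2)$. The energy estimate for the heat equation gives $\|\hr_i(t)-P_t\hr_i(0)\|\le C\sqrt t$. Hence $\|\hr_i(t)\|\le C(\sqrt t+\mathfrak d/\sqrt t)$ for $t\le2s$. By \eqref{psi}, $\|\nabla\psi(t)\|\le C\mathfrak d+\int_0^t\|\hat F\|$. Therefore
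\begin{equation}\label{layer}
\|\hr_i(t)\|\le C\sqrt s,\qquad\|\nabla\psi(t)\|\le Cs\qquad\text{for }s\le t\le2s.
\end{equation}

\emph{Step 2: the drift terms.} By \eqref{z},
$|\hat F_j|\le\Lambda\big(|z_j|+|\hr|+|\nabla\rho_j'||\nabla\psi|\big)+|\hat b_j|$.
We have $\|w\hat b_j\|_Q\le s^{-\kappa}\mathfrak d\le s^\beta$. For any vector field $Y$ we have $\|Y\|_Q\le\gamma^{-1/2}[Y]_\gamma$. Using Lemma \ref{lemd} and the Cauchy--Schwarz inequality for the term with $\nabla\rho_j'$, we obtain
\begin{equation}\label{drift}
\iint w|\hat F_j||Y|\le\big(o(1)(Z+\Psi)+Cs^\beta\big)[Y]_\gamma.
\end{equation}

\emph{Step 3: the total density.} Multiplying \eqref{psi} by $w^2$ gives
\[
\frac12\frac d{dt}\|w\nabla\psi\|^2+\gamma\|w\nabla\psi\|^2+\|w\nabla^2\psi\|^2\le\vartheta_s'\varpi^2\|\nabla\psi\|^2+w^2\int_\Omega|\hat F||\nabla\psi|.
\]
By \eqref{layer}, the time integral of the first term on the right is at most $Cs^{2\beta}$. We use \eqref{drift} with $Y=w\nabla\psi$, and conclude that
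\begin{equation}\label{Psi}
\Psi\le o(1)(Z+\Psi)+Cs^\beta.
\end{equation}

\emph{Step 4: the individual densities.} Let $\Phi\in\D$. Propositions \ref{dual} and \ref{Hhard}, Lemma \ref{lemb} and \eqref{interp} give
\[
\|\Phi\|_\X+[\nabla\Phi]_\gamma+\big\|(|\nabla p|+|\nabla p'|+|\nabla\rho_i'|)\,|\nabla\Phi|\big\|_Q\le C\|L\Phi\|_Q.
\]
By \eqref{form}, applied at each time,
\[
\|w\nabla^2\psi\|_Q+\big\|(1+|\nabla p|+|\nabla p'|)\,w|\nabla\psi|\big\|_Q\le C\Psi.
\]
Take $\phi=w\Phi$ in \eqref{id}. Each term of the first integral on the right is bounded by a product of one factor from each of these two displays. In particular, in the term $w(\nabla\rho_i'\cdot\nabla\psi)(\nabla p\cdot\nabla\Phi)$ we pair $\nabla\rho_i'$ with $\nabla\Phi$, and $\nabla p$ with $w\nabla\psi$. So this integral is at most $C\Psi\|L\Phi\|_Q$.

The field $Y=\Pi(\rho_i'\nabla\Phi)$ is the gradient of the solution of a Neumann problem with right-hand side $\dive(\rho_i'\nabla\Phi)$. Hence $\|\nabla Y\|\le\|\dive(\rho_i'\nabla\Phi)\|$ and $\|Y\|\le\|\nabla\Phi\|$, so that $[Y]_\gamma\le C\|L\Phi\|_Q$. The second integral in \eqref{id} is thus controlled by \eqref{drift}.

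Finally, by \eqref{layer}, the cutoff error in \eqref{conj} satisfies
\begin{align*}
\Big|\iint\vartheta_s'\varpi z_i\Phi\Big|&=\Big|\iint\vartheta_s'\varpi\big(\hr_i\Phi-\rho_i'\nabla\psi\cdot\nabla\Phi\big)\Big|\\
&\le Cs^{1-\kappa}\Big(\|\Phi/t\|_Q+\sup_t\|\nabla\Phi\|\Big)\le Cs^\beta\|L\Phi\|_Q.
\end{align*}
Altogether,
\[
\Big|\iint wz_i\,L\Phi\Big|\le\big(C\Psi+o(1)Z+Cs^\beta\big)\|L\Phi\|_Q.
\]
By Proposition \ref{dual}, $L\D$ is dense in $L^2(Q)$. Hence
\begin{equation}\label{Z}
Z\le C\Psi+o(1)Z+Cs^\beta.
\end{equation}

\emph{Step 5: conclusion.} Fix $\gamma$ large, independently of $s$. Then \eqref{Psi} and \eqref{Z} give $Z+\Psi\le Cs^\beta$. On $(2s,T)$ we have $w\ge T^{-\kappa}e^{-\gamma T}$. The energy estimate for the heat equation gives $\|\nabla\rho_i'\|_Q\le C$. So \eqref{z} yields
\[
\|\hr_i\|_{L^1(Q)}\le2s|\Omega|+C(Z+\Psi)\le Cs^\beta.
\]
Letting $s\downarrow\mathfrak d$ proves \eqref{stab}.

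If $\mathfrak d=0$, the densities coincide, and \eqref{psi} gives $\nabla\hat p=0$. Both pressures vanish on $\{\rho(t)<1\}$, which has positive measure. Hence $p=p'$.
\end{proof}

\section{From soft to hard congestion}\label{s6}

In \cite[Section 5]{L}, the limit $m\to\infty$ is obtained along a subsequence and for a common drift. Neither restriction is needed.

\begin{thm}
Let $\rho_0\le1$ and $\int_\Omega\rho_0<|\Omega|$. For $m\ge2$, let $(\rho_{i,m})$ be a weak solution of \eqref{sys}, \eqref{soft}, with total density $\rho_m$ and pressure $p_m$. Then, as $m\to\infty$, $\rho_{i,m}\to\rho_i$ in $L^2(Q)$ and $p_m\rightharpoonup p$ in $L^2(0,T;H^1)$ for every $T$, where $(\rho_i,p)$ is the unique weak solution of \eqref{sys}, \eqref{hard}.
\end{thm}

\begin{proof}
Put $\pi_m=\rho_m^m$. By Lemma \ref{upgrade} we may test \eqref{total} with $u=\rho_m+\pi_m$, which gives
\[
\frac d{dt}\int_\Omega\Big(\frac{\rho_m^2}2+\frac{\rho_m^{m+1}}{m+1}\Big)+\frac12\|\nabla u\|^2\le\frac{\Lambda^2}2\|\rho_m\|^2.
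\]
Since $|\nabla u|=|\nabla\rho_m|+|\nabla\pi_m|$, both gradients are bounded in $L^2(Q)$. At each time, $\pi_m\le1$ on a set of measure at least $|\Omega|-\int\rho_0$. So $\pi_m$ is bounded in $L^2(0,T;H^1)$. The fluxes $\rho_{i,m}\nabla p_m=(\rho_{i,m}/\rho_m)\nabla\pi_m$ are bounded in $L^2(Q)$, hence $\rho_{i,m}$ is bounded in $L^2(0,T;H^1)\cap H^1(0,T;H^{-1})$.

By the Aubin--Lions lemma and a diagonal argument, along a subsequence $\rho_{i,m}\to\rho_i$ in $L^2(Q)$ and a.e., and $\pi_m\rightharpoonup p\ge0$ in $L^2(0,T;H^1)$, for every $T$. The bound on $\pi_m$ gives $\rho\le1$. The inequality $\pi_m(1-\rho_m)_+\le1/m$ gives $p(1-\rho)=0$.

We have $|\nabla p_m|\le2|\nabla\pi_m|+m2^{2-m}|\nabla\rho_m|$ and $p_m\le2(1+\pi_m)$, so $p_m$ is bounded in $L^2(0,T;H^1)$. Moreover
\[
|p_m-\pi_m|\le\rho_m^{m-1}\Big(|1-\rho_m|+\frac1{m-1}\Big)\le\frac1m+(1+\pi_m)\Big((\rho_m-1)_++\frac1{m-1}\Big),
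\]
which tends to $0$ in $L^1(Q)$. Thus $p_m\rightharpoonup p$, and we can pass to the limit in the weak formulation by strong--weak convergence. By Theorem \ref{thhard}, the limit does not depend on the subsequence.
\end{proof}

\end{document}
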